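\documentclass[12pt]{amsart}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title[A Mean Value Approach to the Comparison Principle]{A Mean Value Approach to the Viscosity Comparison Principle for Complex Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu Wang's comparison principle for viscosity solutions of complex Monge-Amp\`ere equations is given a short proof. Only the Poisson integral on a ball, one mollification and the arithmetic-geometric mean inequality are used. A complete proof of the accompanying solvability theorem for the Dirichlet problem is included.
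\end{abstract}

\maketitle

\section{Introduction}

Viscosity methods were brought to the complex Monge-Amp\`ere equation by Harvey and Lawson \cite{HL1}, by Eyssidieux, Guedj, and Zeriahi \cite{EGZ}, and by Wang \cite{W}; see \cite{Z} for a survey. Wang studied the equation
\begin{equation}
\label{eq}
M_{\C}(u):=\det(2u_{\bar k j})=f(z,u)\quad\text{in }\Omega\subset\C^n
\end{equation}
for continuous plurisubharmonic (psh) functions $u$. His theory rests on the following comparison principle, in which $f$ may vanish and need not increase strictly with $u$.

\begin{thm}[{\cite[Theorem 1.1]{W}}]
\label{CP}
Suppose that $\Omega\subset\C^n$ is a bounded domain, and that $f:\Omega\times\R\to[0,\infty)$ is continuous and non-decreasing in its last variable. Let $u,v\in C(\overline\Omega)\cap PSH(\Omega)$, where $u$ is a viscosity subsolution and $v$ is a viscosity supersolution of \eqref{eq}. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
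\end{thm}

The proof in \cite{W} follows Caffarelli and Cabr\'e \cite{CC}. It uses sup- and inf-convolutions, Alexandrov's theorem on second order differentiability, the $C^{1,1}$ regularity of convex envelopes, and the Alexandrov-Bakelman-Pucci (ABP) estimate. Later proofs cover more general operators and semicontinuous functions, but rest on the same foundation. Dinew, Do, and T\^o \cite{DDT} use Alexandrov's theorem and Jensen's lemma. Do and Nguyen \cite[Theorem 1.2]{DN} double the variables and quote the Jensen-Ishii maximum principle \cite[Theorem 3.2]{CIL}, which is itself proved from those two results.

\smallskip
The purpose of this paper is to prove Theorem \ref{CP} with none of these tools. We leave $v$ as it is, and touch it from below by a mollification of $u$ plus a small quadratic term. The complex Hessian at the contact point singles out one shape of ellipsoid. On ellipsoids of that shape $u$ satisfies a mean value inequality (Lemma \ref{mean}). This inequality passes to the mollification by integration, and contradicts the supersolution property of $v$. Beyond calculus and the first properties of psh functions, the only result we quote is the Poisson integral formula on a ball.

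\smallskip
The closest earlier work is the proof of \cite[Proposition 1.5]{EGZ}, where subsolutions are mollified in order to identify them with pluripotential subsolutions; see also \cite{HL2}, \cite[Theorem 1.1]{DN} and \cite[\S 6]{FMW}. The idea of carrying the subsolution property through a convolution by means of Gaveau's linearization \cite{G} is taken from there. The arguments in \cite{EGZ, DN} approximate the right-hand side, solve Poisson equations, and invoke the equivalence of viscosity and distributional subsolutions of linear equations. Our point is that mollification by itself gives the full comparison principle, and that for this purpose one linear operator with a \emph{constant} right-hand side is enough. The linear theory then shrinks to the classical comparison with a harmonic function (cf.\ \cite[\S 3.2]{H}). Means over ellipsoids also appear, in asymptotic form, in the work of Blanc, Charro, Manfredi, and Rossi \cite{BCMR} on the real Monge-Amp\`ere equation.

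\smallskip
The main application of Theorem \ref{CP} is to the Dirichlet problem:

\begin{thm}[{\cite[Theorem 1.3]{W}}]
\label{solve}
Suppose that $\Omega\subset\C^n$ is a bounded domain, that $g\in C(\partial\Omega)$, and that $f:\overline\Omega\times\R\to[0,\infty)$ is continuous and non-decreasing in its last variable. Assume that $g$ is the boundary value both of a harmonic function $\overline u\in C(\overline\Omega)$ and of a viscosity subsolution $\underline u\in C(\overline\Omega)$ of \eqref{eq}. Then \eqref{eq} has exactly one viscosity solution $u\in C(\overline\Omega)\cap PSH(\Omega)$ with $u=g$ on $\partial\Omega$.
\end{thm}

For existence we use Perron's method \cite{I} and the translation argument of Walsh \cite{Wa} and Bedford and Taylor \cite{BT}, a variant of which is used in \cite{W}. No novelty is claimed for this part. It is written out so that Theorem \ref{solve} also has a complete elementary proof. The ABP-type estimate of \cite{W} and the relation with pluripotential solutions are not discussed here.

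\medskip
In \S 2 we fix notation and record one matrix inequality. Viscosity solutions are recalled in \S 3, and the mean value inequality is proved in \S 4. Both theorems are proved in \S 5.

\section{Linear Algebra Preliminaries}

The following notation is used throughout.

\medskip
$\bullet$ $F:=f^{1/n}$. Like $f$, it is continuous and non-decreasing in its last variable.

$\bullet$ $dd^c\varphi$ is the Hermitian matrix $(2\varphi_{\bar k j})$. Thus $M_{\C}(\varphi)=\det dd^c\varphi$ and $dd^c(|z|^2/2)=I$.

$\bullet$ $\sigma$ is the rotation invariant probability measure on the unit sphere $S\subset\C^n$.

$\bullet$ For $T\in SL(n,\C)$, we write $\Delta_T$ for the normalized Laplacian in the coordinates given by $T$:
\[
\Delta_T\varphi(z):=\frac1n\tr\big(T^*\,dd^c\varphi(z)\,T\big)=\frac1{2n}\,\Delta_\zeta\,\varphi(z+T\zeta)\Big|_{\zeta=0}.
\]

\noindent For $\varphi$ of class $C^2$, Taylor's formula gives
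\begin{equation}
\label{taylor}
\int_S\varphi(z+rT\zeta)\,d\sigma(\zeta)=\varphi(z)+\frac{r^2}{2}\Delta_T\varphi(z)+o(r^2)\qquad\text{as }r\to0.
\end{equation}

\begin{lem}[\cite{G}]
\label{AMGM}
If $A\ge0$ is Hermitian, then
\[
(\det A)^{1/n}\le\frac1n\tr(T^*AT)\qquad\text{for all }T\in SL(n,\C).
\]
If $A>0$, then equality holds for some $T\in SL(n,\C)$.
\end{lem}

\begin{proof}
Apply the arithmetic-geometric mean inequality to the eigenvalues of $T^*AT$. For equality, take $T=(\det A)^{1/(2n)}A^{-1/2}$.
\end{proof}

\section{Viscosity Solutions}

A function $P$ \emph{touches $u$ from above at $a$} if $P\ge u$ near $a$ and $P(a)=u(a)$. For touching from below the inequality is reversed. The test functions of \cite{W} are the sums of a non-negative Hermitian form and the real part of a holomorphic polynomial of degree at most two. These are the real psh polynomials of degree at most two, and we call them \emph{test polynomials}.

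\begin{defn}
A continuous psh function $u$ on an open set is a \emph{viscosity subsolution} of \eqref{eq} if $M_{\C}(P)\ge f(a,u(a))$ whenever a test polynomial $P$ touches $u$ from above at a point $a$. It is a \emph{viscosity supersolution} if $M_{\C}(P)\le f(a,u(a))$ whenever a test polynomial $P$ touches $u$ from below at $a$. It is a \emph{viscosity solution} if it is both.
\end{defn}

We drop the word ``viscosity'' from now on. As usual, one may also test with $C^2$ functions.

\begin{lem}
\label{test}
Let $\varphi$ be of class $C^2$ near $a\in\Omega$.

{\rm (a)} If $u$ is a subsolution and $u-\varphi$ has a local maximum at $a$, then $dd^c\varphi(a)\ge0$ and $M_{\C}(\varphi)(a)\ge f(a,u(a))$.

{\rm (b)} If $v$ is a supersolution, $v-\varphi$ has a local minimum at $a$, and $dd^c\varphi(a)>0$, then $M_{\C}(\varphi)(a)\le f(a,v(a))$.
\end{lem}

\begin{proof}
Add a constant to $\varphi$ so that the extreme value is $0$. Let $P_\eta$ be the second order Taylor polynomial of $\varphi$ at $a$, plus $\frac\eta2|z-a|^2$.

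In case (a), $P_\eta$ touches $u$ from above at $a$ for each $\eta>0$. Since $u$ is psh, for small $\xi\in\C^n$ we have
\[
u(a)\le\frac1{2\pi}\int_0^{2\pi}P_\eta(a+e^{i\theta}\xi)\,d\theta=u(a)+\frac12\,\xi^*(dd^cP_\eta)\,\xi,
\]
so $P_\eta$ is a test polynomial. In case (b), for $\eta<0$ close to $0$, $P_\eta$ is a test polynomial touching $v$ from below at $a$. In both cases, apply the definition and let $\eta\to0$.
\end{proof}

\section{Mean Values over Ellipsoids}

Recall that, by the Poisson integral formula, a continuous function on a sphere extends continuously to a harmonic function in the ball, whose value at the center is the mean of its boundary values.

\begin{lem}
\label{mean}
Let $u$ be a subsolution, $T\in SL(n,\C)$, $r>0$ and $c\in\R$. Suppose that the ellipsoid $E=\{z+T\zeta:|\zeta|\le r\}$ lies in $\Omega$, and that $F(x,u(x))>c$ for all $x\in E$. Then
\[
u(z)+\frac{c\,r^2}{2}\le\int_S u(z+rT\zeta)\,d\sigma(\zeta).
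\]
\end{lem}

\begin{proof}
Let $h$ be the harmonic function in $\{|\zeta|<r\}$ with boundary values $u(z+T\zeta)$, and define $\varphi$ on $E$ by
\[
\varphi(z+T\zeta)=h(\zeta)+\frac c2(|\zeta|^2-r^2).
\]
Then $\varphi=u$ on $\partial E$ and $\Delta_T\varphi=c$ inside $E$. If $u-\varphi$ attained its maximum over $E$ at an interior point $x$, Lemmas \ref{test}(a) and \ref{AMGM} would give
\[
c<F(x,u(x))\le M_{\C}^{1/n}(\varphi)(x)\le\Delta_T\varphi(x)=c.
\]
Hence $u\le\varphi$ on $E$. At the center this reads $u(z)\le h(0)-cr^2/2$, which is the assertion.
\end{proof}

\section{Dirichlet Problem}

Fix $R$ such that $|z|\le R$ on $\overline\Omega$. We begin with the comparison principle.

\begin{proof}[Proof of Theorem \ref{CP}]
Suppose that $u>v$ somewhere. Put $q=\frac\delta2(|z|^2-R^2)$, with $\delta>0$ so small that
\[
m:=\max_{\overline\Omega}\,(u+q-v)>0,
\]
and let $K=\{u+q-v\ge m/2\}$. Since $q\le0$, we have $u>v$ on $K$. Hence $K$ is a compact subset of $\Omega$, and $u+q-v=m/2$ on $\partial K$.

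Let $u_\epsilon=u*\rho_\epsilon$, where $\rho_\epsilon\ge0$ is a standard mollifier supported in $\{|y|\le\epsilon\}$. By uniform continuity we may fix $0<\epsilon<\frac12\operatorname{dist}(K,\partial\Omega)$ so that $|u_\epsilon-u|<m/4$ on $K$ and
\begin{equation}
\label{osc}
F(x,u(x))>F(z,u(z))-\frac\delta2\qquad\text{whenever }z\in K,\ |x-z|\le2\epsilon.
\end{equation}
The function $\varphi=u_\epsilon+q$ is smooth near $K$, and $dd^c\varphi\ge\delta I$ because $u_\epsilon$ is psh. Moreover, $\varphi-v$ is less than $3m/4$ on $\partial K$ and greater than $3m/4$ somewhere in $K$. So it attains its maximum over $K$ at an interior point $a$.

Choose $T$ giving equality in Lemma \ref{AMGM} for $A=dd^c\varphi(a)$. By Lemma \ref{test}(b) and the monotonicity of $F$,
\begin{equation}
\label{upper}
\Delta_T\varphi(a)=M_{\C}^{1/n}(\varphi)(a)\le F(a,v(a))\le F(a,u(a)).
\end{equation}

Now let $c=F(a,u(a))-\delta/2$ and $0<r\le\epsilon/\|T\|$. By \eqref{osc}, Lemma \ref{mean} applies with center $a-y$ for every $|y|\le\epsilon$. Integrating its conclusion against $\rho_\epsilon(y)\,dy$, we get
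\[
u_\epsilon(a)+\frac{c\,r^2}{2}\le\int_S u_\epsilon(a+rT\zeta)\,d\sigma(\zeta).
\]
Letting $r\to0$ and using \eqref{taylor}, we find $\Delta_Tu_\epsilon(a)\ge c$. Also $\Delta_Tq\ge\delta$ by Lemma \ref{AMGM}. Therefore
\[
\Delta_T\varphi(a)\ge c+\delta=F(a,u(a))+\frac\delta2,
\]
which contradicts \eqref{upper}.
\end{proof}

\begin{rem}
i) The matrix $T$ depends on $\epsilon$ and may be very large. No bound on it is needed, since $r$ is chosen last.

ii) The plurisubharmonicity of $v$ was not used.

iii) The proof relies on the concavity of $\det^{1/n}$, through Lemma \ref{AMGM}. It does not replace the Jensen-Ishii maximum principle for general elliptic operators.
\end{rem}

We turn to existence. We shall use Minkowski's inequality in the form
\begin{equation}
\label{mink}
\big(\det(A+\eta I)\big)^{1/n}\ge(\det A)^{1/n}+\eta\qquad(A\ge0,\ \eta\ge0).
\end{equation}
For $\eta>0$ it follows by applying Lemma \ref{AMGM} to $A$ and to $\eta I$, with the $T$ that gives equality for $A+\eta I$.

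\begin{proof}[Proof of Theorem \ref{solve}]
Uniqueness follows from Theorem \ref{CP}. Let $\mathcal S$ be the set of subsolutions $w\in C(\overline\Omega)$ with $w\ge\underline u$ in $\Omega$ and $w=g$ on $\partial\Omega$. Its elements are subharmonic, so they lie below $\overline u$. Thus $u:=\sup_{w\in\mathcal S}w$ satisfies $\underline u\le u\le\overline u$. The family $\mathcal S$ has the following gluing property.

\smallskip
$(\star)$ \emph{Let $w_1\in\mathcal S$, let $V\subset\Omega$ be open, and let $w_2\in C(\overline V)$ be a subsolution in $V$ with $w_2\le w_1$ on $\partial V$. Then $w_2\le u$ in $V$.}

\smallskip
Indeed, the function $w$ equal to $\max\{w_1,w_2\}$ in $V$ and to $w_1$ elsewhere is continuous. At each point of $\Omega$ it is touched from below by $w_1$ or $w_2$, and so it inherits there both the sub-mean inequality on small circles and the condition on test polynomials. Hence $w\in\mathcal S$, and $w\le u$.

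\smallskip
\emph{Step 1: $u$ is continuous.} Let $\omega$ be a common modulus of continuity for $\underline u$ and $\overline u$ on $\overline\Omega$ and for $F$ on $\overline\Omega\times[\min\underline u,\max\overline u]$. Fix $w\in\mathcal S$ and $\tau\in\C^n$, and put $\eta=\omega(|\tau|)$. If $z$ and $z+\tau$ lie in $\overline\Omega$ and one of them lies on $\partial\Omega$, then $\overline u=\underline u$ at that point, and so
\begin{equation}
\label{bdry}
w(z+\tau)\le\overline u(z+\tau)\le\underline u(z)+\eta.
\end{equation}
Let $V=\Omega\cap(\Omega-\tau)$ and
\[
w_\tau(z)=w(z+\tau)-\eta+\frac\eta2(|z|^2-R^2),\qquad z\in\overline V.
\]
This function is psh in $V$, and $w_\tau\le\underline u$ on $\partial V$ by \eqref{bdry}. Suppose that a test polynomial $P$ touches $w_\tau$ from above at $z\in V$. Lemma \ref{test}(a), applied to $w$ at $z+\tau$, shows that $dd^cP-\eta I$ is non-negative, with determinant at least $f(z+\tau,w(z+\tau))$. By \eqref{mink},
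\[
M_{\C}^{1/n}(P)\ge F(z+\tau,w(z+\tau))+\eta\ge F(z,w(z+\tau))\ge F(z,w_\tau(z)).
\]
So $w_\tau$ is a subsolution, and $w_\tau\le u$ in $V$ by $(\star)$. Combining this with \eqref{bdry} and taking the supremum over $w$, we obtain
\[
u(z+\tau)-u(z)\le\Big(1+\frac{R^2}2\Big)\,\omega(|\tau|)\qquad\text{whenever }z,\ z+\tau\in\overline\Omega.
\]

\smallskip
\emph{Step 2: $u\in\mathcal S$.} Being a continuous supremum of psh functions, $u$ is psh. Let a test polynomial $P$ touch $u$ from above at $a$, with $P\ge u$ on a closed ball $B\subset\Omega$ centered at $a$. Take $w_k\in\mathcal S$ with $w_k(a)\to u(a)$, and let $a_k$ maximize $w_k-\varphi$ over $B$, where $\varphi=P+|z-a|^4$. Then
\[
w_k(a)-u(a)\le(w_k-\varphi)(a_k)\le-|a_k-a|^4,
\]
so $a_k\to a$ and $w_k(a_k)\to u(a)$. For large $k$, Lemma \ref{test}(a) gives $M_{\C}(\varphi)(a_k)\ge f(a_k,w_k(a_k))$. In the limit, $M_{\C}(P)\ge f(a,u(a))$.

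\smallskip
\emph{Step 3: $u$ is a supersolution.} Otherwise some test polynomial $P$ touches $u$ from below at a point $a$, with $M_{\C}(P)>f(a,u(a))\ge0$. Fix $\eta>0$ such that $dd^cP-\eta I$ is positive and has determinant greater than $f(a,u(a))$. Set
\[
Q=P+\frac\eta2(r^2-|z-a|^2),\qquad V=\{|z-a|<r\}.
\]
For small $r>0$ we have $\overline V\subset\Omega$, $Q=P\le u$ on $\partial V$, and $M_{\C}(Q)>f(z,Q(z))$ in $V$. A polynomial touching $Q$ from above has complex Hessian at least $dd^cQ>0$, so $Q$ is a subsolution in $V$. Now $(\star)$, with $w_1=u$, gives $Q(a)\le u(a)$. This is impossible, since $Q(a)=u(a)+\eta r^2/2$.
\end{proof}

\end{document}
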